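\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, linkcolor=red, citecolor=blue]{hyperref}

\newcommand{\E}[1]{\mathbf{E}\left[#1\right]}
\renewcommand{\Pr}{{\mathbf P}}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[An elementary proof of the power of few]{The ``Power of Few'' phenomenon: an elementary proof of the sparse case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In majority dynamics, the members of a network are colored Red or Blue, and each day all of them switch to the color that is more common among their neighbors. Tran and Vu proved that on a $G(n,p)$ random graph, at any density above the connectivity threshold, $n/2+\Delta$ Red vertices quickly take over with probability close to $1$, provided that $p\Delta\ge 10$ and $p\Delta^2$ is large.

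We give a short, self-contained proof of this theorem. It uses no normal approximation, no covariance computation, and no spectral or jumbledness estimate. One consequence of the Cauchy--Schwarz inequality reduces each stage of the process to a calculation at a single vertex. The proof also improves the term $O(1/(p\Delta^2))$ in the failure probability to $e^{-p\Delta^2/32}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Majority Dynamics}

Majority dynamics is one of the basic models for the spread of opinions in a network. The survey of Mossel and Tamuz \cite{MT} describes its background and many related models.

\begin{definition}[Majority Dynamics]
Let $G$ be a simple graph on a set $V$, and let $V=R_0\cup B_0$ be a partition into Red and Blue vertices. This is the coloring on day $0$. To pass from the coloring $(R_t,B_t)$ to $(R_{t+1},B_{t+1})$, give each vertex the color held by more than half of its neighbors. If there is no such color, the vertex keeps its own.
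\end{definition}

We say that Red \emph{wins} by day $t$ if $B_t=\varnothing$. All vertices then stay Red forever.

\subsection{Unanimity from a small advantage}

Suppose that $|V|=n$ and $|R_0|=n/2+\Delta$, and that $G$ is then drawn from $G(n,p)$. How large must the gap $\Delta$ be for Red to win?

Benjamini, Chan, O'Donnell, Tamuz and Tan \cite{BCOTT} and Fountoulakis, Kang and Makai \cite{FKM} studied uniformly random colorings, whose gap has order $\sqrt n$, for $p\ge Cn^{-1/2}$. Zehmakan \cite{Z} treated all $p\ge(1+\lambda)n^{-1}\log n$, for random colorings with a gap much larger than $\sqrt{n/p}$. For constant $p$, Tran and Vu \cite{TVdense} found that a constant gap is enough, and called this the ``Power of Few''. Their result was sharpened in \cite{BD,SS}. They then extended the phenomenon down to the connectivity threshold, below which isolated vertices prevent unanimity.

\begin{theorem}[Tran and Vu {\cite[Theorem 1.2]{TV}}]\label{thm:TV}
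Fix $\lambda>0$. If $(1+\lambda)\log n\le pn\le n-10$ and $p\Delta\ge10$, then Red wins in $O(\log_{pn}n)$ days with probability at least
\[
1-O\left(\frac{1}{\min\{n,p\Delta^2\}}+n^{-\lambda/2}\right).
\]
\end{theorem}

\subsection{Main result}

We give an elementary proof of Theorem \ref{thm:TV}, in the following slightly stronger form.

\begin{theorem}\label{thm:main}
For every $\lambda>0$ there is $n_0$ such that the following holds for $n\ge n_0$. Fix a coloring of $n$ vertices with $|R_0|=n/2+\Delta$, and draw $G\sim G(n,p)$ on these vertices. If $pn\ge(1+\lambda)\log n$ and $p\Delta\ge10$, then Red wins by day $3+\lceil3\log_{pn}n\rceil$ with probability at least
\[
1-e^{-p\Delta^2/32}-n^{-\lambda/2}.
\]
\end{theorem}

Theorem \ref{thm:TV} follows because $e^{-x/32}\le32/x$ and $\log_{pn}n\ge1$. As in \cite{TV}, only large $n$ need to be considered: for $n<n_0$ its bound is vacuous once the implied constant is at least $n_0$.

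\subsubsection*{Notation for asymptotics}
The constant $\lambda$ is fixed throughout, and ``large'' means large in terms of $\lambda$ alone. Terms written $o(1)$ tend to $0$ as $n\to\infty$, uniformly in $p$ and $\Delta$. Logarithms without a base are natural.

\subsection{Relations with earlier proofs}

The proof in \cite{TV} uses a different method for each of three stages. On the first day it applies the Berry--Esseen theorem, with an explicit constant, to the mean of $|B_1|$ and to the covariances between vertices. On the second day it takes a union bound over pairs of sets, for which it optimizes an exponential moment after sorting the edges by the positions of their endpoints. For the remaining days it combines a minimum degree bound with the estimate $\|A-\E{A}\|=O(\sqrt{pn})$ for the adjacency matrix $A$. That estimate is deduced from a theorem of Benaych-Georges, Bordenave and Knowles \cite{BBK} and a Talagrand-type inequality.

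Other work reaches smaller gaps by following the process in detail for more days. Chakraborti, Kim, Lee and Tran \cite{CKLT} treat random colorings for $p\ge Cn^{-3/5}\log n$, and Goel and Sah \cite{GS} do so for $pn\ge n^{\varepsilon}$. Both finish by using the jumbledness and the minimum degree of $G(n,p)$. Kim and Tran \cite{KT} and Jaffe \cite{J} allow gaps below $10/p$, and both appeal to \cite{TV} when $p\Delta\ge10$.

We keep the three-stage outline of \cite{TV}, its union bound over pairs of sets, and its use of the minimum degree. Counting arguments for the last days also appear in \cite{FKM,Z}. The simplification has two sources.

First, an edge is seen by only two vertices. By an inequality of Finner \cite{F}, we may therefore treat the vertices as independent at the cost of a square root. The resulting tail bound is the read-$2$ bound of Gavinsky, Lovett, Saks and Srinivasan \cite{GLSS}; see also \cite{PRW}. Dumitriu, Ju and Wang \cite{DJW} have used read-$2$ concentration for majority dynamics on a graph that is resampled every day. Our graph is drawn only once, but the inequality is strong enough to survive union bounds over colorings. It thus replaces the covariance computation, the sorting of edges and the spectral estimate.

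Second, we bound the expected lead after one day by a reflection inequality and a third moment, instead of by normal approximation. Comparing moments through H\"older's inequality is a classical device, as in Berger's fourth moment method \cite{B}. Here we apply it to the difference between a distribution and its mirror image.

Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}. The two known inequalities that it uses are proved in a few lines in Appendix \ref{sec:prelim}, so none of the results cited above is assumed.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Overview}

We assume the hypotheses of Theorem \ref{thm:main} and use the following notation.

\begin{itemize}
\item $d:=pn$. Since $d\ge\log n$, we may take $d$ to be large.
\item $\Gamma(v)$ is the neighborhood of $v$ in $G$.
\item A coloring $(R,B)$ is identified with the function $\ell$ equal to $1$ on $R$ and $-1$ on $B$. We write $r:=|R|$ and $b:=|B|$, and call $m:=(r-b)/n$ the \emph{margin}.
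\item $\ell'$, $B'$ and $m'$ refer to the coloring obtained from $\ell$ after one day, while $\ell_t$, $B_t$ and $m_t$ refer to day $t$ of the process.
\item $\sgn$ is the sign function, with $\sgn0=0$.
\end{itemize}

There are three steps.
\begin{enumerate}
\item The first day raises the margin to at least about $5/\sqrt d$.
\item From any coloring with such a margin, two more days leave at most $24n/d$ Blue vertices.
\item Any Blue camp of at most that size shrinks by a factor of $d^{1/3}$ in a day.
\end{enumerate}
Each step uses the following case of Finner's inequality, which is proved in Appendix \ref{sec:prelim}.

\begin{lemma}\label{lem:finner}
For each $v\in V$, let $f_v\ge0$ be a function of $\Gamma(v)$. Then
\[
\mathbf{E}\Bigl[\prod_{v}f_v\Bigr]\le\prod_{v}\E{f_v^2}^{1/2}.
\]
In particular, if for each $v\in S\subseteq V$ the event $\mathcal E_v$ is determined by $\Gamma(v)$ and has probability at most $q$, then
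\begin{equation}\label{eq:events}
\Pr(\mathcal E_v\text{ holds for all }v\in S)\le q^{|S|/2}.
\end{equation}
\end{lemma}

To study a single vertex under a fixed coloring $\ell$, take independent Bernoulli variables $(\xi_u)_{u\in V}$ of mean $p$, and set
\[
W:=\sum_{u\in V}\ell(u)\xi_u .
\]
The next lemma takes care of ties, and of the fact that a vertex is not its own neighbor.

\begin{lemma}\label{lem:vertex}
For a fixed coloring with $m\ge0$ and any $v\in V$,
\[
\Pr(v\in B')\le\Pr(W\le0)\qquad\text{and}\qquad\E{m'}\ge\E{\sgn W}.
\]
\end{lemma}

\begin{proof}
The updating rule says that $\ell'(v)$ is the sign of $\frac12\ell(v)+\sum_{u\in\Gamma(v)}\ell(u)$. Thus, for each $v$, it has the same distribution as
\[
\eta_v:=\sgn\left(W+\ell(v)\left(\tfrac12-\xi_v\right)\right).
\]
If $W\ne0$, then $\eta_v=\sgn W$, because $W$ is an integer. This gives the first claim. If $W=0$, then $\sum_v\eta_v=\sum_v\ell(v)(1-2\xi_v)=mn-2W\ge0$. In both cases $\sum_v\eta_v\ge n\sgn W$, and taking expectations gives the second claim.
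\end{proof}

\subsection{Step 1 - First day}

Define
\[
\gamma:=\left(1+\frac{n}{p\Delta^2}\right)^{-1/2}.
\]

\begin{lemma}\label{lem:step1}
With probability at least $1-e^{-n\gamma^2/16}$, we have $m_1\ge\gamma/2$.
\end{lemma}

We deduce this from a bound on the mean.

\begin{proposition}\label{prop:mean}
$\E{m_1}\ge\gamma$.
\end{proposition}

\begin{proof}[Proof of Lemma \ref{lem:step1}]
Let $\theta:=\gamma/4$ and $f_v:=e^{-\theta\ell_1(v)}$. Hoeffding's lemma (Lemma \ref{lem:hoeffding}) gives $\E{f_v^2}^{1/2}\le e^{-\theta\E{\ell_1(v)}+\theta^2}$. Lemma \ref{lem:finner} and Proposition \ref{prop:mean} then give $\E{e^{-\theta nm_1}}\le e^{-\theta n\gamma+n\theta^2}$. By Markov's inequality,
\[
\Pr(m_1\le\gamma/2)\le e^{-\theta n\gamma/2+n\theta^2}=e^{-n\gamma^2/16}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mean}]
Form $W$ from the initial coloring. We first show that
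\[
\nu_h:=\Pr(W=h)-\Pr(W=-h)\ge0\qquad\text{for every integer }h\ge1.
\]
For each $j\ge0$, the outcomes of $(\xi_u)$ with exactly $2j+h$ ones are equally likely. Among them, $\binom r{j+h}\binom bj$ give $W=h$, and $\binom rj\binom b{j+h}$ give $W=-h$. The second count is zero unless $b\ge j+h$. In that case it is at most the first, since $r\ge b$ and $\binom x{j+h}/\binom xj=\prod_{i=j}^{j+h-1}\frac{x-i}{i+1}$ is increasing for $x\ge j+h$. Summing over $j$ gives $\nu_h\ge0$.

We can therefore apply H\"older's inequality with the weights $\nu_h$:
\begin{equation}\label{eq:holder}
\E{W}^3=\Bigl(\sum_{h\ge1}h\nu_h\Bigr)^3\le\Bigl(\sum_{h\ge1}\nu_h\Bigr)^2\sum_{h\ge1}h^3\nu_h=\E{\sgn W}^2\,\E{W^3}.
\end{equation}
Now $W$ has mean $\mu:=2p\Delta>0$, variance $d(1-p)\le d$, and third central moment $\mu(1-p)(1-2p)\le\mu$. Hence
\[
\E{W^3}\le\mu^3+3\mu d+\mu\le\mu(\mu^2+4d).
\]
Since $\E{\sgn W}=\sum_h\nu_h\ge0$, Eq.~\eqref{eq:holder} yields $\E{\sgn W}\ge\mu/\sqrt{\mu^2+4d}=\gamma$. Lemma \ref{lem:vertex} finishes the proof.
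\end{proof}

\subsection{Step 2 - Second and third days}

From now on the coloring depends on $G$, so we prove statements about all colorings at once.

\begin{lemma}\label{lem:step2}
With probability at least $1-e^{-n/10}$, every coloring with margin $m>0$ satisfies $|B'|\le 6n/(dm^2)$.
\end{lemma}

\begin{proof}
If $m=1$, then $B'$ is empty. Fix a coloring with $0<m<1$, so that $r=(1+m)n/2$ and $b=(1-m)n/2$. By Lemma \ref{lem:vertex} and Markov's inequality,
\begin{align*}
\Pr(v\in B')\le\E{(1-m)^W}&=(1-pm)^r\left(1+\frac{pm}{1-m}\right)^b\\
&\le\exp\left(-pmr+\frac{pmb}{1-m}\right)=e^{-dm^2/2}.
\end{align*}
By Eq.~\eqref{eq:events}, a fixed set $S$ with $|S|\ge6n/(dm^2)$ lies in $B'$ with probability at most $e^{-3n/2}$. There are at most $4^n$ pairs $(B,S)$, and $4^ne^{-3n/2}\le e^{-n/10}$.
\end{proof}

\subsection{Step 3 - Fourth day onwards}

This is the only step that needs $p$ to be above the connectivity threshold.

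\begin{lemma}\label{lem:step3}
With probability at least $1-n^{-\lambda+o(1)}$, every coloring with $|B|\le24n/d$ satisfies $|B'|\le d^{-1/3}|B|$.
\end{lemma}

\begin{proof}
Let $k:=\lceil\sqrt d\,\rceil$. Markov's inequality, applied to $d^{-|\Gamma(v)|}$, gives
\[
\Pr(|\Gamma(v)|\le2k)\le d^{2k}\left(1-p+\frac pd\right)^{n-1}\le d^{2k}e^{2-d}=e^{-(1-o(1))d}.
\]
Since $d\ge(1+\lambda)\log n$, all degrees exceed $2k$ with probability at least $1-n^{-\lambda+o(1)}$. When they do, every vertex of $B'$ has at least $k$ neighbors in $B$, whatever the coloring.

The case $B=\varnothing$ is trivial. For $1\le b\le24n/d$, let $s:=\lceil d^{-1/3}b\rceil$. Call a pair $(B,S)$ of sets of sizes $b$ and $s$ \emph{bad} if every vertex of $S$ has at least $k$ neighbors in $B$. It suffices to show that a bad pair exists with probability at most $n^{-\lambda}$.

Fix $b$ and let $N:=\binom nb$, so that $n\le N\le(en/b)^b$. As $pb\le24$ and $d$ is large,
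\[
\left(\frac{epb}{k}\right)^3\le\frac{24^2e^3\,pb}{d^{3/2}}=\frac{24^2e^3}{\sqrt d}\cdot\frac bn\le\frac b{en}\le N^{-1/b}.
\]
For a fixed set $B$ of size $b$ and any vertex $v$, it follows that
\[
\Pr(|\Gamma(v)\cap B|\ge k)\le\binom bkp^k\le\left(\frac{epb}k\right)^k\le N^{-k/(3b)}.
\]
By Eq.~\eqref{eq:events}, a fixed pair is bad with probability at most $N^{-ks/(6b)}\le N^{-d^{1/6}/6}$. There are at most $N^2$ pairs, because $s\le b\le n/2$. For large $d$, each value of $b$ thus contributes at most $N^{2-d^{1/6}/6}\le n^{-\lambda-1}$. Summing over $b$ proves the lemma.
\end{proof}

\subsection{Wrapping up the proof of Theorem \ref{thm:main}}

We have $1/(n\gamma^2)=1/n+1/(p\Delta^2)$, so $n\gamma^2\ge\frac12\min\{n,p\Delta^2\}$. For large $n$, the conclusions of Lemmas \ref{lem:step1}, \ref{lem:step2} and \ref{lem:step3} therefore all hold, except with probability at most
\[
e^{-p\Delta^2/32}+e^{-n/32}+e^{-n/10}+n^{-\lambda+o(1)}\le e^{-p\Delta^2/32}+n^{-\lambda/2}.
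\]
Suppose that they hold. Then $m_1\ge\gamma/2$, and the hypothesis $p\Delta\ge10$ gives $\gamma^{-2}=1+d/(p\Delta)^2\le1+d/100$. By Lemma \ref{lem:step2},
\[
|B_2|\le\frac{24n}{d\gamma^2}\le\left(\frac{24}d+\frac{24}{100}\right)n\le\frac n4 .
\]
Thus $m_2\ge1/2$, and the same lemma gives $|B_3|\le24n/d$. Repeated use of Lemma \ref{lem:step3} now gives $|B_{3+t}|\le d^{-t/3}\cdot24n/d$ for all $t\ge0$. For $t=\lceil3\log_dn\rceil$ this is at most $24/d<1$, so Red has won. \qed

\appendix

\section{Two Preliminary Results in Probability}\label{sec:prelim}

We include the standard proofs of the inequalities of Finner \cite{F} and Hoeffding \cite{H}, in the cases used above.

\begin{proof}[Proof of Lemma \ref{lem:finner}]
Fix a pair of vertices $\{u,w\}$. Let $\mathbf E_{uw}$ denote the average over its edge indicator, with all other indicators held fixed. Only $f_u$ and $f_w$ can depend on this indicator, so the Cauchy--Schwarz inequality gives
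\[
\mathbf E_{uw}\Bigl[\prod_vf_v\Bigr]\le\prod_vg_v,\qquad\text{where }g_v:=\mathbf E_{uw}\left[f_v^2\right]^{1/2}.
\]
Replacing every $f_v$ by $g_v$ therefore does not decrease the expectation of the product, and it preserves each $\E{f_v^2}$. It removes the dependence on $\{u,w\}$ and creates no new dependence. Once this has been done for every pair, the function at $v$ is the constant $\E{f_v^2}^{1/2}$, which proves the inequality. For Eq.~\eqref{eq:events}, take $f_v$ to be the indicator of $\mathcal E_v$ for $v\in S$, and $f_v=1$ otherwise.
\end{proof}

\begin{lemma}[Hoeffding]\label{lem:hoeffding}
If $X$ takes values in $\{-1,1\}$, then $\E{e^{xX}}\le e^{x\E{X}+x^2/2}$ for all real $x$.
\end{lemma}

\begin{proof}
The function $\psi(x):=\log\E{e^{xX}}$ satisfies $\psi(0)=0$, $\psi'(0)=\E{X}$ and $\psi''=1-(\psi')^2\le1$. The claim follows from Taylor's theorem.
\end{proof}

\end{document}
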